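\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\git}{/\!\!/}
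\newcommand{\sm}{\mathrm{sm}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Symplectic quotients of $1$-modular representations]{Symplectic quotients of $1$-modular representations have symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a complex reductive group, $V$ a $G$-module, and $N$ the zero fiber of the moment map on $V\oplus V^\ast$. Herbig, Schwarz and Seaton proved that $N\git G$ has symplectic singularities and is graded Gorenstein if $V$ is $3$-large, and this is now known for $2$-large modules. We prove it whenever $V$ is $1$-modular, that is, whenever $N$ is a reduced and irreducible complete intersection. With no hypothesis on $V$, we prove the same conclusions for the normalization of the closure of each stratum of $N\git G$. One such closure is the complexification of the real symplectic quotient, which Herbig, Schwarz and Seaton conjectured to be itself a graded Gorenstein symplectic variety. We disprove their conjecture by an example that is neither normal nor Cohen--Macaulay.
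\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $G$ be a complex reductive group, not necessarily connected, with maximal compact subgroup $K$, and let $V$ be a $G$-module with a $K$-invariant Hermitian form. Two quotients are attached to these data. The first is the affine scheme $N\git G$, where the \emph{shell} $N$ is the zero fiber of the moment map $\mu\colon V\oplus V^\ast\to\fg^\ast$. The second is the \emph{real symplectic quotient} $M_0=M/K$, where $M\subset V$ is the zero set of the moment map for $K$. Following \cite{HSS20}, we call
\[
    X=\Spec\big(\R[M_0]\otimes_\R\C\big)
\]
the \emph{complex symplectic quotient}. It is a closed subvariety of $N\git G$, and the two agree if $(V,G)$ is $1$-large.

Herbig, Schwarz and Seaton \cite[Theorem 1.1]{HSS20} proved that if $(V,G)$ is $3$-large, then $N\git G$ has symplectic singularities in the sense of Beauville \cite{Beauville} and is graded Gorenstein. They conjectured that $X$ has both properties for every $(V,G)$ \cite[Conjecture 1.2]{HSS20}. In this paper we weaken the hypothesis of their theorem from $3$-large to $1$-modular, and we settle their conjecture.

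The conditions $k$-large and $k$-modular are recalled in Definition \ref{def:Large}. Each becomes stronger as $k$ grows, and $k$-large implies $k$-modular. A module is $1$-modular exactly when its shell is a reduced and irreducible complete intersection of codimension $\dim G$. Our main result is as follows.

\begin{theorem}
\label{thm:Main}
Let $(V,G)$ be $1$-modular. Then the scheme $N\git G$ is a normal variety of dimension $2\dim V-2\dim G$ that has symplectic singularities and is graded Gorenstein. In particular, if $(V,G)$ is $1$-large, then $X$ has these properties and $\R[M_0]$ is graded Gorenstein.
\end{theorem}

One cannot replace $1$-modular by $0$-modular: the $\SL_2(\C)$-module $\C^2\oplus\C^2$ is $0$-modular, and its quotient $N\git G$ is reducible \cite[Example 2.7]{HSS20}. The assertion about symplectic singularities extends to cotangent bundles of smooth affine $G$-varieties; see Corollary \ref{cor:Cotangent}.

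The strongest earlier results that we know of for general $G$ are the following. Fu and Liu \cite[Theorem 1.1]{FuLiu}, building on the codimension estimates of \cite{HSS20}, showed that the reduction of $T^\ast Y$ is a symplectic variety with terminal singularities for every $2$-large smooth affine $G$-variety $Y$. Terminality in the $3$-large linear case is due to Bellamy and Schedler \cite{BS19}. In \cite{HSS24}, the conclusions of Theorem \ref{thm:Main} are obtained for large classes of modules by first proving that the shell is a complete intersection with rational singularities. All of the modules covered by these results are $1$-modular. Theorem \ref{thm:Main} was also known when $G^0$ is a torus \cite{HSS20,HSS23}. Quiver varieties are normal by a theorem of Crawley-Boevey \cite{CB} and have symplectic singularities by \cite{BS21}.

The arguments for general $G$ just mentioned need the shell to be normal, and they need either rational singularities of the shell or a singular locus of codimension at least four in the quotient. We assume none of this. Singularities in codimension two do occur under the hypothesis of Theorem \ref{thm:Main}; for binary cubics, $N\git G$ is the surface $xy=z^4$.

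The first step in the proof is a result with no hypotheses. Let $U$ be any symplectic $G$-module. The quotient of its shell is partitioned by isotropy type, and we call the connected components of the pieces \emph{strata}.

\begin{theorem}
\label{thm:Strata}
Let $U$ be a symplectic $G$-module with shell $N$, and let $Z$ be a stratum of $N\git G$. Then the normalization of $\overline{Z}$ has symplectic singularities and is graded Gorenstein. In particular, this holds for the normalization of each irreducible component of $(N\git G)_{\mathrm{red}}$ and, when $U=V\oplus V^\ast$, for the normalization of $X$.
\end{theorem}

If $N\git G$ is already known to be a symplectic variety, then the statement about symplectic singularities is a case of Kaledin's theorem on closures of symplectic leaves \cite{Kaledin}. Namikawa and Odaka \cite[Proposition 6.10]{NO} show that hyperk\"ahler quotients satisfying additional conditions have symplectic singularities.

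Theorem \ref{thm:Strata} says that the conjecture of Herbig, Schwarz and Seaton holds after normalization. Our last result says that the normalization cannot be omitted.

\begin{theorem}
\label{thm:Counter}
Let $G=\{(g,h)\in\GL_2(\C)\times\GL_3(\C)\mid\det g=\det h\}$. There is a $G$-module $V$ of dimension $17$ whose complex symplectic quotient $X$ is neither normal nor Cohen--Macaulay. Hence $X$ does not have symplectic singularities, and neither $X$ nor $\R[M_0]$ is Gorenstein. For each $k$, there is also a $k$-modular $G$-module with these properties.
\end{theorem}

The modules in Theorem \ref{thm:Counter} are not stable. We do not determine whether $X$ is normal for every stable module, nor whether the shell of every $1$-modular module is normal.

The paper is organized as follows. Section \ref{sec:Background} fixes notation and states the results that we quote. In Section \ref{sec:Aux} we describe the strata, bound the dimension of the null cone of the shell, and show that $k$-modularity passes to symplectic slice representations. Theorems \ref{thm:Strata}, \ref{thm:Main} and \ref{thm:Counter} are proved in Sections \ref{sec:Strata}, \ref{sec:Main} and \ref{sec:Counter}, respectively.

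\section{Background and definitions}
\label{sec:Background}

Dimensions are complex dimensions. Lie algebras are denoted by the corresponding German letters, and $Y_\sm$ is the smooth locus of $Y$.

\subsection{Properties of $G$-modules}

For a $G$-module $V$, let $V_{(r)}$ be the set of points whose isotropy group has dimension $r$. The \emph{isotropy type} of a point of $V\git G$ is the conjugacy class $(H)$ of the isotropy groups of the corresponding closed orbit, and $(V\git G)_{(H)}$ is the set of points of type $(H)$. Exactly one of these sets is open and dense. The corresponding closed orbits and isotropy groups are called \emph{principal}.

\begin{definition}
\label{def:Large}
Let $k\geq0$. We call $(V,G)$ \emph{$k$-modular} if $\codim V_{(r)}\geq r+k$ for $1\leq r\leq\dim G$. We call it \emph{$k$-large} if, in addition, the principal isotropy groups are finite and the preimage in $V$ of the non-principal points of $V\git G$ has codimension at least $k$.
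\end{definition}

It is convenient to read modularity from the Lie algebra. Write $\rk_VA$ for the rank of $A\in\fg$ acting on $V$.

\begin{lemma}
\label{lem:Rank}
The module $(V,G)$ is $k$-modular if and only if, for each $j$, the set $\{A\in\fg\smallsetminus\{0\}\mid\rk_VA=j\}$ is empty or has dimension at most $j-k$.
\end{lemma}
\begin{proof}
Let $I=\{(A,v)\in\fg\times V\mid A\neq0,\ Av=0\}$. The part of $I$ over $V_{(r)}$, $r\geq1$, has fibers of dimension $r$, and the part over the elements of rank $j$ has fibers of dimension $\dim V-j$. So both conditions say that $\dim I\leq\dim V-k$.
\end{proof}

Thus $k$-modularity depends only on $G^0$, is unaffected by trivial summands, and passes to reductive subgroups. If $\dim G>0$, it implies that
\begin{equation}
\label{eq:DimV}
    \dim V\geq\dim G+k.
\end{equation}

A morphism $Y'\to Y$ of affine $G$-schemes is \emph{excellent} if $Y'\git G\to Y\git G$ is \'etale and $Y'\simeq(Y'\git G)\times_{Y\git G}Y$. Such a morphism is \'etale, preserves isotropy groups and closed orbits, and remains excellent over any closed $G$-stable subscheme of $Y$. We use the following results of Luna \cite{Luna73,Luna75}; see also \cite[Section 6]{PV}.

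\begin{theorem}[Luna]
\label{thm:Luna}
Let $U$ be a $G$-module and $H$ the isotropy group of a point with closed orbit. Let $U^{\langle H\rangle}$ be the set of points with closed orbit and isotropy group equal to $H$.
\begin{enumerate}
\item[({\it i})] There are finitely many isotropy types, and $(U\git G)_{(H)}$ is smooth and locally closed. The set $U^{\langle H\rangle}$ is Zariski open in $U^H$ and is a principal $\Norm_G(H)/H$-bundle over $(U\git G)_{(H)}$.
\item[({\it ii})] The morphism $U^H\git\Norm_G(H)\to U\git G$ is finite.
\item[({\it iii})] Suppose that a morphism of smooth affine $G$-varieties is \'etale at a point $y$ with closed orbit and maps $Gy$ injectively onto a closed orbit. Then it is excellent on a $G$-saturated affine neighborhood of $y$.
\end{enumerate}
\end{theorem}

\subsection{Shells and their quotients}

A \emph{symplectic $G$-module} is a $G$-module $U$ with an invariant symplectic form $\omega$. Its moment map $\mu\colon U\to\fg^\ast$ has components $\mu^A(u)=\frac12\omega(Au,u)$, $A\in\fg$. The \emph{shell} $N=N_U$ is the subscheme defined by the $\mu^A$. We write $\pi\colon U\to U\git G$ for the quotient map and set
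\[
    Q=Q(U,G)=N\git G\subset U\git G.
\]
The coordinate ring of $Q$ inherits the grading of $\C[U]$, and we denote $\pi(0)$ by $0$. Since $d\mu^A_u=\omega(Au,\cdot)$ and $N$ is $G$-stable, we have
\begin{equation}
\label{eq:Kernel}
    \fg u\subset\ker d\mu_u=(\fg u)^\perp\qquad\text{for }u\in N.
\end{equation}

The main case is $U=V\oplus V^\ast$ with $\omega((v,\xi),(v',\xi'))=\xi'(v)-\xi(v')$, where $\mu^A(v,\xi)=\xi(Av)$. The following is contained in \cite[Proposition 3.2]{HSS20}.

\begin{proposition}
\label{prop:Shell}
If $(V,G)$ is $1$-modular, then the shell of $V\oplus V^\ast$ is a reduced and irreducible complete intersection of dimension $2\dim V-\dim G$. In particular, it is Cohen--Macaulay.
\end{proposition}

Let $\langle\,,\rangle$ be a $K$-invariant Hermitian form on $V$, linear in the first variable. The \emph{real shell} is
\[
    M=\{v\in V\mid\langle Av,v\rangle=0\text{ for all }A\in\fk\},
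\]
and $\R[M_0]$ is the algebra of restrictions to $M$ of the $K$-invariant real polynomials on $V$. By Kempf--Ness theory \cite{Schwarz89}, each $v\in M$ has closed $G$-orbit and satisfies $G_v=(K_v)_\C$, and $M/K\to V\git G$ is a homeomorphism.

The $K$-equivariant map
\[
    \iota\colon V\to V\oplus V^\ast,\qquad\iota(v)=(v,\langle\cdot,v\rangle),
\]
identifies $V$ with a real form of $V\oplus V^\ast$ and $\C[V\oplus V^\ast]^G$ with $\R[V]^K\otimes_\R\C$. Moreover, $\iota^{-1}(N)=M$. Hence $X$ is the Zariski closure of $\pi(\iota(M))$ in $Q$, with its reduced structure. If $(V,G)$ is $1$-large, then $X=Q$ \cite[Lemma 2.8]{HSS20}.

\subsection{Symplectic singularities and graded Gorenstein rings}

A variety has \emph{symplectic singularities} if each point has a normal neighborhood, in the classical topology, whose smooth locus carries a holomorphic symplectic form that extends holomorphically to any resolution \cite{Beauville}.

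\begin{theorem}[{Namikawa \cite[Theorem 6]{Namikawa}}]
\label{thm:Namikawa}
A normal Gorenstein variety with rational singularities whose smooth locus carries a regular symplectic form has symplectic singularities.
\end{theorem}

\begin{theorem}
\label{thm:L2}
Let $Y$ be a normal variety and $\sigma$ a nowhere vanishing regular form of top degree on $Y_\sm$. The following are equivalent, and they imply that $Y$ is Gorenstein.
\begin{enumerate}
\item[({\it i})] The variety $Y$ has rational singularities.
\item[({\it ii})] The pullback of $\sigma$ to a resolution of $Y$ is regular.
\item[({\it iii})] For each compact $C\subset Y$, the volume $\vol(C)=\int_{C\cap Y_\sm}|\sigma\wedge\overline\sigma|$ is finite.
\end{enumerate}
\end{theorem}

Here the canonical sheaf of $Y$ is trivial, and ({\it ii}) says that $Y$ has canonical singularities. So the equivalence of ({\it i}) and ({\it ii}) is the theorem of Elkik and Flenner \cite[Corollary 5.24]{KM}. Conditions ({\it ii}) and ({\it iii}) are equivalent because a meromorphic top form on a manifold is locally square integrable exactly when it has no poles. The Gorenstein property follows because rational singularities are Cohen--Macaulay. We also use Boutot's theorem \cite{Boutot}: the quotient of an affine variety with rational singularities by a reductive group has rational singularities.

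Let $R$ be a finitely generated $\N$-graded normal domain with $R_0=\C$. Its graded canonical module is the module of regular top forms on $(\Spec R)_\sm$, graded by the action of $\C^\times$; see \cite[Section 4.2]{HSS20}. If $R$ is Gorenstein and this module is generated in degree $m$, then the $a$-invariant of $R$ is $-m$. The ring is \emph{graded Gorenstein} if it is Gorenstein with $a$-invariant $-\dim R$.

\section{Auxiliary results}
\label{sec:Aux}

In this section, $U$ is a symplectic $G$-module with shell $N$ and quotient $Q$.

\subsection{Symplectic slices}

Let $x\in N$ have closed orbit, and set $L=G_x$ and $E=\fg x$. By \eqref{eq:Kernel}, $E$ is isotropic. An $L$-stable complement $S$ to $E$ in $E^\perp$ is a symplectic $L$-module, called the \emph{symplectic slice representation} at $x$. The subspace $E$ is Lagrangian in $S^\perp$, and we choose an $L$-stable Lagrangian complement $E'$ to it there. As $L$-modules,
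\begin{equation}
\label{eq:Decomp}
    U=S\oplus E\oplus E'\simeq S\oplus\fg/\fl\oplus(\fg/\fl)^\ast.
\end{equation}
Write $S=S^L\oplus S_0$ as an $L$-module, so that $Q(S,L)=S^L\times Q(S_0,L)$.

The following is the symplectic slice theorem of \cite[Section 6]{BLLT} and \cite[Theorem 3.15]{HSS20}. We include the argument because we need it for all symplectic modules.

\begin{proposition}
\label{prop:Slice}
There is an isomorphism of possibly non-reduced analytic germs $(Q(S,L),0)\simeq(Q(U,G),\pi(x))$. It sends a point whose type is the $L$-conjugacy class of $H\subset L$ to a point whose type is the $G$-conjugacy class of $H$.
\end{proposition}
\begin{proof}
Let $P=x+E'+S$. By Theorem \ref{thm:Luna}({\it iii}), $G\times_LP\to U$ is excellent near $[e,x]$. The scheme-theoretic preimage of $N$ is $G\times_L(N\cap P)$. Choose an $L$-stable complement $\fm$ to $\fl$ in $\fg$ and define an $L$-morphism
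\[
    \psi\colon P\to\fm^\ast\oplus S,\qquad\psi(x+w+s)=\big(\mu(x+w+s)|_\fm,\,s\big)\quad(w\in E',\ s\in S).
\]
Since $\omega$ pairs $E=\fm x$ perfectly with $E'$, the map $\psi$ is \'etale at $x$, and hence excellent near $x$. For $A\in\fl$ we have $\mu^A(x+w+s)=\mu^A(s)$, because $Ax=0$ and $E'$ is $L$-stable, isotropic and orthogonal to $S$. Therefore $N\cap P=\psi^{-1}(\{0\}\times N_S)$ as schemes. Near the image of $x$, the scheme $(N\cap P)\git L$ is thus \'etale over both $Q(U,G)$ and $Q(S,L)$, compatibly with isotropy groups.
\end{proof}

\subsection{The strata}

Give $Q_{(H)}=Q\cap(U\git G)_{(H)}$ and $N^{\langle H\rangle}=N\cap U^{\langle H\rangle}$ their reduced structures. The \emph{strata} of $Q$ are the connected components of the $Q_{(H)}$. There are finitely many, and they are stable under the scaling action of $\C^\times$. The next two lemmas are standard; compare \cite{Mayrand}.

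\begin{lemma}
\label{lem:Form}
Let $\Gamma=\Norm_G(H)/H$. The variety $N^{\langle H\rangle}$ is smooth and is a principal $\Gamma$-bundle over $Q_{(H)}$. Each stratum $Z$ is smooth and carries a regular symplectic form $\omega_Z$ such that $t^\ast\omega_Z=t^2\omega_Z$ for $t\in\C^\times$.
\end{lemma}
\begin{proof}
The space $U^H$ is a symplectic $\Gamma$-module, and $\Gamma$ has Lie algebra $\fg^H/\fh^H$. For $u\in U^H$, the functional $\mu(u)$ is $H$-invariant and vanishes on $\fh$. So it is zero if and only if the moment map for $\Gamma$ vanishes at $u$. Since $\Gamma$ acts freely on $U^{\langle H\rangle}$, its moment map is a submersion there. By Theorem \ref{thm:Luna}({\it i}), $Q_{(H)}$ is then the Marsden--Weinstein reduction of $U^{\langle H\rangle}$ by $\Gamma$. The reduced form pulls back to the restriction of $\omega$, which has weight $2$.
\end{proof}

We write $\widetilde Z$ for the normalization of $\overline Z$.

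\begin{lemma}
\label{lem:Local}
Let $Z$ be a stratum of $Q$.
\begin{enumerate}
\item[({\it i})] Let $x\in N$ have closed orbit and symplectic slice representation $(S,L)$. Each point of $\widetilde Z$ over $\pi(x)$ has a neighborhood analytically isomorphic to an open subset of $S^L\times\widetilde{Z'}$, for some stratum $Z'$ of $Q(S_0,L)$.
\item[({\it ii})] The closed set $\overline Z\smallsetminus Z$ has codimension at least $2$ in $\overline Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(H)$ be the type of $Z$ and suppose that $\pi(x)\in\overline Z$. Let $Z_1,\dots,Z_r$ be the strata of $Q(S_0,L)$ whose isotropy groups are $G$-conjugate to $H$. Proposition \ref{prop:Slice} identifies the germ of $\overline{Q_{(H)}}$ at $\pi(x)$ with the germ of $S^L\times\bigcup_i\overline{Z_i}$ at $0$. Now $\overline Z$ is an irreducible component of $\overline{Q_{(H)}}$. So its germ is a union of germs $S^L\times C$, where each $C$ is an irreducible component of some $(\overline{Z_i},0)$. Normalizing gives ({\it i}).

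Each $S^L\times C$ contains $S^L\times\{0\}$, which is the germ of the stratum through $\pi(x)$. Hence $\overline Z$ meets every stratum in an open and closed subset, so it is a union of strata. Those other than $Z$ have smaller dimension, and all strata have even dimension by Lemma \ref{lem:Form}. This proves ({\it ii}).
\end{proof}

Since the strata are irreducible and finite in number, each irreducible component of $Q_{\mathrm{red}}$ is the closure of a stratum. The same is true of the complex symplectic quotient.

\begin{lemma}
\label{lem:RealStratum}
Let $U=V\oplus V^\ast$. If $v\in M$, then $\iota(v)\in N^{\langle G_v\rangle}$. The points $\pi(\iota(v))$, for $v\in M$ on a principal orbit of $V$, all lie in one stratum $Z$, and $X=\overline Z$.
\end{lemma}
\begin{proof}
Let $v\in M$ and $H=G_v=(K_v)_\C$. Since $K_v$ fixes $\iota(v)$, so does $H$, and hence $G_{\iota(v)}=H$. The orbit $G\iota(v)$ is the graph of a morphism from the closed set $Gv$ to $V^\ast$, so it is closed. This proves the first claim.

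By the Kempf--Ness homeomorphism, the points of $M$ on principal orbits have connected and dense image in $M/K$. They are therefore mapped into a single stratum $Z$, and $X\subset\overline Z$.

Let $v$ be one of these points. As $H$ and $K_v$ have the same fixed vectors, $\iota(V^H)$ is a real form of $U^H$. The variety $N\cap U^H$ is defined over $\R$ with respect to this form, because the functions $\sqrt{-1}\,\mu^A$, $A\in\fk$, are real on it. Its real points lie in $\iota(M)$, and $\iota(v)$ is a smooth real point by Lemma \ref{lem:Form}. So the real points are Zariski dense in the component of $N^{\langle H\rangle}$ through $\iota(v)$. The image of this component is a nonempty open subset of $Z$, whence $\overline Z\subset X$.
\end{proof}

\subsection{The null cone of the shell}

Let $\NN(U)=\pi^{-1}(0)$. The next lemma is a linear analogue of the isotropy of the nilpotent varieties of Lusztig \cite{Lusztig} and Ginzburg \cite{Ginzburg}.

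\begin{lemma}
\label{lem:Null}
We have $\dim\big(N\cap\NN(U)\big)\leq\frac12\dim U$.
\end{lemma}
\begin{proof}
By the Hilbert--Mumford criterion, $\NN(U)$ is a finite union of sets $GU^+_\lambda$, where $U^+_\lambda$ is the sum of the positive weight spaces of a one-parameter subgroup $\lambda$. Each $U_\lambda^+$ is isotropic. Let $C$ be an irreducible component of $N\cap U^+_\lambda$ and let $u\in C_\sm$. Then $T_uC$ is isotropic and lies in $\ker d\mu_u$, so $\fg u+T_uC$ is isotropic by \eqref{eq:Kernel}. Thus the differential of the action map $G\times C_\sm\to U$ has rank at most $\frac12\dim U$ everywhere, and $\dim GC\leq\frac12\dim U$.
\end{proof}

\subsection{The $k$-modular property for slices}

In \cite[Section 3.4]{HSS20}, the slices are shown to be $1$-modular under the assumption that the shell is normal. We need this without normality. The tangent space computation in the proof is Richardson's \cite{Richardson}.

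\begin{proposition}
\label{prop:Inherit}
Let $(V,G)$ be $k$-modular and let $(S,L)$ be a symplectic slice representation of $V\oplus V^\ast$. Then $S\simeq W\oplus W^\ast$ as symplectic $L$-modules, where $(W,L)$ is $k$-modular.
\end{proposition}
\begin{proof}
A symplectic $L$-module has a Lagrangian submodule if and only if each irreducible module of symplectic type occurs in it with even multiplicity. By \eqref{eq:Decomp}, $S$ has this property, so $S\simeq W\oplus W^\ast$ for some $W$; this is \cite[Proposition 3.13]{HSS20}. Write $\fg=\fl\oplus\fm$ as an $L$-module. Comparing ranks in \eqref{eq:Decomp} gives
\begin{equation}
\label{eq:Ranks}
    \rk_VA=\rk_WA+\rk_\fg A-\rk_\fl A\qquad\text{for }A\in\fl.
\end{equation}

Let $F\subset\fl\smallsetminus\{0\}$ be an irreducible locally closed set on which $\rk_W$ has constant value $j$. By Lemma \ref{lem:Rank}, we must show that $\dim F\leq j-k$. Replacing $F$ by a dense open subset, we may assume that $\rk_\fl$ and $\rk_\fg$ have constant values $a$ and $b$ on $F$. By \eqref{eq:Ranks}, $\rk_V$ equals $j+b-a$ on $F$, and hence on $GF$. Lemma \ref{lem:Rank} applied to $V$ gives
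\[
    \dim GF\leq j+b-a-k.
\]
For $B\in F$, the Zariski tangent space of $F\cap GB$ at $B$ lies in $\fl\cap[\fg,B]$. As $[\fm,B]\subset\fm$, this space is $[\fl,B]$, which has dimension $a$. So every $G$-orbit meets $F$ in a set of dimension at most $a$. The centralizer in $G$ of a point of $F$ has dimension $\dim G-b$. Hence the fibers of $G\times F\to GF$ have dimension at most $\dim G-b+a$, and
\[
    \dim GF\geq\dim F+b-a.
\]
The two inequalities give $\dim F\leq j-k$.
\end{proof}

\section{Proof of Theorem \ref{thm:Strata}}
\label{sec:Strata}

The proof is an induction in which the slice theorem handles every point but the vertex. At the vertex we use the following known variant of the criterion of Flenner \cite{Flenner} and Watanabe \cite{Watanabe}. The point is that the ring is not assumed to be Cohen--Macaulay.

\begin{lemma}
\label{lem:Cone}
Let $R$ be a finitely generated $\N$-graded normal domain with $R_0=\C$, and let $Y=\Spec R$ have vertex $0$. Let $\sigma$ be a nowhere vanishing regular top form on $Y_\sm$ with $t^\ast\sigma=t^m\sigma$ for $t\in\C^\times$, where $m>0$. If $Y\smallsetminus\{0\}$ has rational singularities, then $Y$ is Gorenstein with rational singularities and has $a$-invariant $-m$.
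\end{lemma}
\begin{proof}
Choose homogeneous generators $f_i$ of $R$ of degrees $d_i>0$ and set $\rho=\sum_i|f_i|^{1/d_i}$. This function on $Y$ is continuous and proper, vanishes only at $0$, and satisfies $\rho(ty)=|t|\rho(y)$. The set $C=\{1/2\leq\rho\leq1\}$ is a compact subset of $Y\smallsetminus\{0\}$, so $\vol(C)<\infty$ by Theorem \ref{thm:L2}. The sets $2^{-j}C$, $j\geq0$, cover $\{0<\rho\leq1\}$. Hence
\[
    \vol\big(\{\rho\leq1\}\big)\leq\sum_{j\geq0}2^{-2mj}\vol(C)<\infty.
\]
Thus condition ({\it iii}) of Theorem \ref{thm:L2} holds on all of $Y$, and $Y$ is Gorenstein with rational singularities. Its canonical module is generated by $\sigma$, which has degree $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Strata}]
We prove the theorem, together with the statement that $\widetilde Z$ has rational singularities, by induction on $\dim U$, for all reductive groups at once. Let $\dim Z=2d$. We may assume that $d>0$, which disposes of the case $U=0$.

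The action of $\C^\times$ lifts to $\widetilde Z$ and makes $\C[\widetilde Z]$ an $\N$-graded domain whose degree zero part is $\C$. Its vertex is the only point over $0\in Q$. Since $Z$ is smooth, we may regard it as an open subset of $\widetilde Z$, and its complement has codimension at least $2$ by Lemma \ref{lem:Local}({\it ii}). So $\omega_Z$ extends to a closed regular $2$-form on $\widetilde Z_\sm$. The top form $\sigma=\omega_Z^d$ vanishes along no divisor, and hence nowhere on $\widetilde Z_\sm$. Thus the extended $2$-form is symplectic. Moreover, $t^\ast\sigma=t^{2d}\sigma$.

Let $y\in\widetilde Z$ be a point other than the vertex. It lies over $\pi(x)$ for some nonzero $x\in N$ with closed orbit. Let $(S,L)$ be the symplectic slice representation at $x$. If $\dim L<\dim G$, then $\dim S<\dim U$. Otherwise $S=U$ and $0\neq x\in S^L$. In both cases $\dim S_0<\dim U$. By the inductive hypothesis and Lemma \ref{lem:Local}({\it i}), $\widetilde Z$ has rational singularities near $y$.

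Lemma \ref{lem:Cone} now shows that $\widetilde Z$ is Gorenstein with rational singularities and has $a$-invariant $-2d=-\dim\widetilde Z$. By Theorem \ref{thm:Namikawa}, it has symplectic singularities. The last sentence of the theorem follows from Lemma \ref{lem:RealStratum} and the remark preceding it.
\end{proof}

\begin{corollary}
\label{cor:Equiv}
Let $Y$ be the closure of a stratum, for example the complex symplectic quotient $X$. The following are equivalent.
\begin{enumerate}
\item[({\it i})] $Y$ is normal.
\item[({\it ii})] $Y$ is Cohen--Macaulay.
\item[({\it iii})] $Y$ is graded Gorenstein and has rational and symplectic singularities.
\end{enumerate}
\end{corollary}
\begin{proof}
We have just shown that ({\it i}) implies ({\it iii}), and ({\it iii}) implies ({\it ii}). By Lemmas \ref{lem:Form} and \ref{lem:Local}({\it ii}), $Y$ is smooth in codimension one. So ({\it ii}) implies ({\it i}) by Serre's criterion.
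\end{proof}

\section{Proof of Theorem \ref{thm:Main}}
\label{sec:Main}

Throughout this section $(V,G)$ is $1$-modular and $U=V\oplus V^\ast$. By Proposition \ref{prop:Shell}, $Q$ is reduced and irreducible, so it is the closure of a stratum and Corollary \ref{cor:Equiv} applies to it. The task is to prove that $Q$ is normal.

\subsection{Quotients of dimension two}

The estimate of Lemma \ref{lem:Null} falls short in one case, where we compute the quotient directly. The same surfaces arise from polar representations of rank one in \cite{BLLT}.

\begin{lemma}
\label{lem:Surface}
Suppose that $G$ is connected and semisimple and that $\dim V=\dim G+1$. Then $\C[N]^G\simeq\C[x,y,z]/(xy-z^m)$ for some $m\geq1$. In particular, $Q$ is normal.
\end{lemma}
\begin{proof}
The set $V_{(0)}$ is open and dense, so $\C(V)^G$ has transcendence degree one. Since $G$ has no nontrivial characters, this is the fraction field of $\C[V]^G$. A normal $\N$-graded domain of dimension one is a polynomial ring, so $\C[V]^G=\C[f]$ with $f$ homogeneous, say of degree $m$. By duality there is a nonzero $f^\ast\in\C[V^\ast]^G$ of degree $m$. Let $z$ be the invariant $z(v,\xi)=\xi(v)$.

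Let $V'=\{v\in V_{(0)}\mid f(v)\neq0\}$. For $v\in V'$, the annihilator of the hyperplane $\fg v$ is spanned by
\[
    \gamma(v)=\frac{df_v}{mf(v)},
\]
and $\gamma(v)(v)=1$. Hence the points $(v,s\gamma(v))$, for $v\in V'$ and $s\in\C$, form a nonempty open subset of $N$, on which $z=s$. This subset is dense because $N$ is irreducible. Note that $f$ and $z$ are algebraically independent on it.

The domain $R=\C[N]^G$ is bigraded by the degrees in $V$ and $V^\ast$. Let $P\in R$ be nonzero of bidegree $(p,q)$. Then $P(v,s\gamma(v))=s^qP(v,\gamma(v))$, and $v\mapsto P(v,\gamma(v))$ is an element of $\C[V][f^{-1}]^G=\C[f,f^{-1}]$ that is homogeneous of degree $p-q$. Therefore
\[
    P=c\,f^az^q,\qquad\text{where }c\in\C^\times\text{ and }am+q=p\geq0.
\]
The invariant $f^\ast$ has bidegree $(0,m)$, and it is nonzero in $R$ because $\{0\}\times V^\ast\subset N$. So after rescaling, $f^\ast=f^{-1}z^m$. If $a\geq0$, then $P\in\C[f,z]$. If $a<0$, then $P=c\,(f^\ast)^{-a}z^p$. Thus $R$ is generated by $f$, $f^\ast$ and $z$, and it is a quotient of the two-dimensional normal domain $\C[x,y,z]/(xy-z^m)$. As $\dim R\geq2$, the two rings are equal.
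\end{proof}

\subsection{Normality of $N\git G$}

In the semisimple case below, we extend functions across a subset of codimension two in the shell, as Crawley-Boevey does for quivers \cite{CB}.

\begin{proposition}
\label{prop:Normal}
If $(V,G)$ is $1$-modular, then $Q$ is normal.
\end{proposition}
\begin{proof}
We use induction on $\dim G$. Since $Q(U,G)$ is the quotient of $Q(U,G^0)$ by a finite group, we may assume that $G$ is connected. Trivial summands of $V$ contribute an affine space as a factor of $Q$, so we may also assume that $V^G=0$. If $G$ is trivial, there is nothing to prove.

\emph{Case 1: $G$ is not semisimple.} Let $G'=[G,G]$, let $T$ be the identity component of the center of $G$, and let $N'$ be the shell of $U$ for $G'$. The module $(V,G')$ is $1$-modular. By induction, $Q'=N'\git G'$ is normal, so it has rational singularities by Corollary \ref{cor:Equiv}. By Boutot's theorem, the ring $R'=\C[Q']^T=\C[N']^G$ is Cohen--Macaulay.

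Let $A_1,\dots,A_\ell$ be a basis of the Lie algebra of $T$. The functions $\mu^{A_i}$ are homogeneous and $G$-invariant, and they define $N$ in $N'$. By Proposition \ref{prop:Shell}, $N'$ is Cohen--Macaulay and $N$ has codimension $\ell$ in it. So the $\mu^{A_i}$ form a regular sequence in $\C[N']$. Since $R'$ is a direct summand of $\C[N']$ as an $R'$-module, they also form a regular sequence in $R'$. Taking invariants is exact, so
\[
    \C[N]^G=R'/(\mu^{A_1},\dots,\mu^{A_\ell}).
\]
Hence $Q$ is Cohen--Macaulay, and it is normal by Corollary \ref{cor:Equiv}.

\emph{Case 2: $G$ is semisimple.} By \eqref{eq:DimV}, $\dim V-\dim G\geq1$. If equality holds, we apply Lemma \ref{lem:Surface}. So suppose that $\dim V-\dim G\geq2$.

Let $x\in N$ be nonzero with closed orbit. As $G$ is connected and $U^G=0$, the group $L=G_x$ has smaller dimension than $G$. By Proposition \ref{prop:Inherit}, the symplectic slice at $x$ is $W\oplus W^\ast$ with $(W,L)$ $1$-modular. By induction and Proposition \ref{prop:Slice}, $Q$ is normal at $\pi(x)$. Thus $Q\smallsetminus\{0\}$ is normal.

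Let $\varphi$ belong to the normalization of $\C[N]^G$. Then $\varphi$ is regular on $Q\smallsetminus\{0\}$, so it pulls back to an invariant regular function on $N\smallsetminus\NN(U)$. By Lemma \ref{lem:Null}, the codimension of $N\cap\NN(U)$ in $N$ is at least
\[
    (2\dim V-\dim G)-\dim V\geq2.
\]
Since $N$ is Cohen--Macaulay, the function extends to $N$, and the extension is invariant. Hence $\varphi\in\C[N]^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Proposition \ref{prop:Normal} and Corollary \ref{cor:Equiv}, $Q$ is normal, has symplectic singularities and is graded Gorenstein.

To find its dimension, let $x\in N$ have closed orbit with $\pi(x)$ in the open stratum, and let $(S,L)$ be the symplectic slice representation at $x$. By Proposition \ref{prop:Slice}, $Q(S_0,L)$ is a single point, so $N_{S_0}\subset\NN(S_0)$. By Proposition \ref{prop:Inherit}, $S_0\simeq W_0\oplus W_0^\ast$ with $(W_0,L)$ $1$-modular. Lemma \ref{lem:Null} gives $2\dim W_0-\dim L\leq\dim W_0$. In view of \eqref{eq:DimV}, this forces $L$ to be finite, and then $W_0=0$. So $\dim Q=\dim S=2\dim V-2\dim G$ by \eqref{eq:Decomp}.

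If $(V,G)$ is $1$-large, then $X=Q$. Finally, the Gorenstein property and the $a$-invariant of $\R[M_0]$ are unchanged by extension of scalars to $\C$.
\end{proof}

\subsection{Cotangent bundles}

The definition of $1$-modular makes sense for any smooth irreducible affine $G$-variety $Y$. Let $N(Y)\subset T^\ast Y$ be the scheme-theoretic zero fiber of the canonical moment map.

\begin{corollary}
\label{cor:Cotangent}
If $Y$ is $1$-modular, then $N(Y)\git G$ is normal and has symplectic singularities.
\end{corollary}
\begin{proof}
Let $Gy\subset Y$ be a closed orbit with isotropy group $L$ and slice representation $W$. By Luna's slice theorem \cite{Luna73}, there is an affine $G$-variety $Y'$ with excellent morphisms to $Y$ and to $G\times_LW$ that send some point to $y$ and to $[e,0]$, respectively. These morphisms are \'etale and preserve isotropy groups, and the sets $W_{(r)}$ are cones. So $(W,L)$ is $1$-modular.

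We have $N(Y')=Y'\times_YN(Y)=(Y'\git G)\times_{Y\git G}N(Y)$. Hence $N(Y')\git G\to N(Y)\git G$ is \'etale, and its image contains every point lying over the image of $y$ in $Y\git G$. In the same way, $N(Y')\git G$ is \'etale over $N(G\times_LW)\git G$. Since $N(G\times_LW)=G\times_LN(W)$, the last scheme is $N(W)\git L$, to which Theorem \ref{thm:Main} applies. Both conclusions are local in the classical topology.
\end{proof}

\section{Proof of Theorem \ref{thm:Counter}}
\label{sec:Counter}

Closures of strata can fail to be normal even for finite groups. We construct a module in which this happens for the stratum of Lemma \ref{lem:RealStratum}.

Let $G$ be as in Theorem \ref{thm:Counter}, so that $\dim G=12$, and let $K$ be the subgroup of pairs of unitary matrices. Let
\[
    V_1=\Mat_{3\times2}\oplus\Mat_{3\times2}\oplus\Mat_{2\times1}\oplus\Mat_{1\times3}
\]
with its standard Hermitian form and the action
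\[
    (g,h)\cdot(\phi_1,\phi_2,u,\eta)=(h\phi_1g^{-1},\,h\phi_2g^{-1},\,gu,\,\eta h^{-1}).
\]
Then $\dim V_1=17$. Let $V_2=(\C^2\oplus\C^3)\otimes(\det g)^{-2}$, on which $\fg$ acts faithfully. We fix $p\geq0$ and consider the orthogonal sum
\[
    V=V_1\oplus V_2^{\oplus p}.
\]
Every nonzero element of $\fg$ has rank at least $p$ on $V$. So by Lemma \ref{lem:Rank}, $V$ is $k$-modular when $p\geq k+12$. We will show that $X$ is not normal for any $p$.

\subsection{Two points of the real shell}

Define $v=(\phi_1,\phi_2,u,\eta)\in V_1$ by
\[
    \phi_1=\begin{pmatrix}\sqrt2&0\\0&0\\0&0\end{pmatrix},\quad
    \phi_2=\begin{pmatrix}0&0\\1&0\\0&1\end{pmatrix},\quad
    u=\begin{pmatrix}\sqrt2\\0\end{pmatrix},\quad
    \eta=\begin{pmatrix}1&0&0\end{pmatrix},
\]
and let $v'=(\phi_2,\phi_1,u,\eta)$. Let $H$ be the image of the one-parameter subgroup
\[
    \lambda(t)=\big(\diag(1,t),\diag(1,1,t)\big).
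\]

\begin{lemma}
\label{lem:TwoPoints}
The points $v$ and $v'$ lie in $M$, have isotropy group $H$, and lie on principal orbits of $V$.
\end{lemma}
\begin{proof}
Interchanging the first two summands of $V_1$ is a unitary automorphism of $V$ commuting with $G$, so it suffices to treat $v$. We compute
\[
    \phi_1^\ast\phi_1+\phi_2^\ast\phi_2-uu^\ast=I_2,\qquad
    \phi_1\phi_1^\ast+\phi_2\phi_2^\ast-\eta^\ast\eta=I_3.
\]
For $(A,B)\in\fg$ this gives $\langle(A,B)v,v\rangle=\tr B-\tr A=0$. So $v\in M$, and $Gv$ is closed.

If $(g,h)\in K$ fixes $v$, then $gu=u$, so $g=\diag(1,t)$. The equations $h\phi_i=\phi_ig$ then give $h=\diag(1,1,t)$. Conversely, $\lambda(t)$ fixes $v$. Hence $G_v=(K_v)_\C=H$.

The weights of $\lambda$ have the following multiplicities.
\[
\begin{array}{c|ccc}
 & -1 & 0 & 1\\ \hline
 V_1 & 5 & 9 & 3\\
 \fg/\fh & 3 & 5 & 3
\end{array}
\]
All of its weights on $V_2$ are negative. So the slice representation $W=V/\fg v$ has no positive weights, and the only closed $H$-orbits in $W$ are the fixed points. By Luna's slice theorem, the points of type $(H)$ fill a neighborhood of the image of $v$ in $V\git G$. Thus $Gv$ is principal.
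\end{proof}

\subsection{An integral function that is not regular}

\begin{proof}[Proof of Theorem \ref{thm:Counter}]
Let $U=V\oplus V^\ast$. By Lemmas \ref{lem:RealStratum} and \ref{lem:TwoPoints}, $X=\overline Z$ for a stratum $Z$ of type $(H)$, and both $\iota(v)$ and $\iota(v')$ lie in
\[
    \Omega=N^{\langle H\rangle}\cap\pi^{-1}(Z).
\]

The character $\det g$ of $G$ is injective on $H$, so $\Norm_G(H)$ centralizes $H$. Its elements therefore have the form $\big(\diag(g_1,g_2),\diag(h',h_3)\big)$ with $h'\in\GL_2(\C)$. Let $y$ be the linear function on $V$ given by the $(3,2)$ entry of the first matrix, and let $y^\ast$ be the dual coordinate on $V^\ast$. The group $\Norm_G(H)$ multiplies $y$ and $y^\ast$ by mutually inverse characters. So $F=yy^\ast$ is a $\Norm_G(H)$-invariant polynomial on $U^H$, of bidegree $(1,1)$, and
\begin{equation}
\label{eq:Values}
    F(\iota(v))=|y(v)|^2=0,\qquad F(\iota(v'))=|y(v')|^2=1.
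\end{equation}
By Lemma \ref{lem:Form}, $F|_\Omega$ descends to a regular function on $Z$, which is a rational function on $X$. By Theorem \ref{thm:Luna}({\it ii}), this function is integral over $\C[X]$.

Suppose that $X$ is normal. Then there is a $P\in\C[U]^G$ that agrees with $F$ on $\Omega$. The torus $(\C^\times)^2$ that scales $V$ and $V^\ast$ is connected, commutes with $G$ and preserves $N$, so it preserves $\Omega$. We may therefore replace $P$ by its component of bidegree $(1,1)$. Then $P\circ\iota$ is the function $w\mapsto\langle\theta w,w\rangle$ for a $G$-endomorphism $\theta$ of $V$.

The $G$-modules $\Mat_{3\times2}$, $\Mat_{2\times1}$ and $\Mat_{1\times3}$ are irreducible and pairwise non-isomorphic. By Schur's lemma, the restriction of $P\circ\iota$ to $V_1$ is a linear combination of the six functions
\[
    \tr(\phi_i^\ast\phi_j)\quad(1\leq i,j\leq2),\qquad u^\ast u,\qquad\eta\eta^\ast.
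\]
At both $v$ and $v'$ we have $\tr(\phi_i^\ast\phi_j)=2\delta_{ij}$, $u^\ast u=2$ and $\eta\eta^\ast=1$. So $P(\iota(v))=P(\iota(v'))$, contradicting \eqref{eq:Values}.

Hence $X$ is not normal, and in particular it does not have symplectic singularities. By Corollary \ref{cor:Equiv}, it is not Cohen--Macaulay. Neither is $\R[M_0]$, since $\C[X]=\R[M_0]\otimes_\R\C$. Taking $p=0$ and $p=k+12$ gives the modules in the statement.
\end{proof}

\begin{remark}
The example was suggested by the $\sigma$-stable decompositions of quiver representations studied by Derksen and Weyman \cite{DW}. Here $V_1$ is the representation space of the quiver $\bullet\to\bullet\rightrightarrows\bullet\to\bullet$ with dimension vector $(1,2,3,1)$. The $H$-fixed points are direct sums of representations of dimensions $(1,1,2,1)$ and $(0,1,1,0)$, both of which use the double arrow. The quadratic invariants see only the sum of the contributions of the two summands, whereas $F$ sees the second summand alone.
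\end{remark}

\end{document}
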